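\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EQ}{\E_{\Q}}
\newcommand{\bv}{\mathbf v}
\newcommand{\bu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\newcommand{\HH}{\mathcal H^{\varphi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\LL}{\operatorname{LL}}

\title[Exact regularity of the recursive triangulation]{The exact modulus of continuity and the exact Hausdorff measure of the random recursive triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Curien and Le Gall proved that the random recursive triangulation of the disk has Hausdorff dimension $1+\beta$, where $\beta=(\sqrt{17}-3)/2$, and that it is coded by a process which is H\"older continuous of every order less than $\beta$. We obtain the exact form of both statements. The coding process satisfies L\'evy's law with modulus $h^\beta(\log 1/h)^{1-\beta}$, and a law of the iterated logarithm with the same deterministic constant. The triangulation has positive and finite Hausdorff measure for the gauge $r^{1+\beta}(\log\log 1/r)^{1-\beta}$. We identify this measure, including its normalization, in terms of the length measure of the dual tree. It is not uniform along chords.
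\end{abstract}

\maketitle

\section{Introduction}

This paper studies the fine structure of the random recursive triangulation of Curien and Le Gall \cite{CLG}. Chords of the unit disk with independent uniform feet are proposed one after another, and a proposal is accepted when it crosses no chord accepted before. Let $L_n$ be the union of the chords accepted among the first $n$ proposals, and let $L_\infty$ be the closure of $\bigcup_n L_n$. We identify the circle with $\R/\mathbb Z$ through $s\mapsto e^{2i\pi s}$, write $H_n(s,t)$ for the number of chords of $L_n$ separating $s$ from $t$, and put
\[
\beta=\frac{\sqrt{17}-3}{2}\in(1/2,1).
\]

By \cite[Theorem 1.1]{CLG}, $n^{-\beta/2}H_n(0,s)$ converges in probability to a process $(Z(s))_{0\le s\le 1}$, denoted there by $\mathcal M_\infty$, which is H\"older continuous of every order less than $\beta$. The same paper shows that $Z$ codes $L_\infty$ and that $\dim L_\infty=1+\beta$. Broutin and Sulzbach \cite{BS1} proved that the convergence is almost sure and uniform, so that the rescaled dual trees converge to the real tree with pseudo-distance
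\[
d(s,t)=Z(s)+Z(t)-2\min_{[s\wedge t,s\vee t]}Z .
\]
They also showed that this tree has dimension $1/\beta$ \cite{BS1,BS2}, which rules out H\"older exponents larger than $\beta$. To our knowledge, the behavior at the critical exponents, both for $Z$ and for $L_\infty$, has remained open.

To state our results, set $X(a,b)=(a+b)^\beta Z(a/(a+b))$ for $a,b>0$, and define
\begin{equation}\label{defgamma}
\lambda(a,b)=\lim_{N\to\infty}\frac1N\log\E\big[e^{X(Na,Nb)}\big],\qquad
\gamma(t)=\sup_{a,b>0}\frac{\lambda(a,b)}{(1-t)a+tb}\quad(0\le t\le1).
\end{equation}
We will prove that the limit exists, and that $\gamma$ is a continuous function from $[0,1]$ to $(0,\infty)$ with $\gamma(t)=\gamma(1-t)$. We also need the constants
\[
\rho=\beta^{-\beta}(1-\beta)^{-(1-\beta)},\qquad \omega=\int_0^1(1-u^2)^{1/(2\beta)}\,du .
\]

\begin{theorem}\label{thm:modulus}
\textup{(i)} Almost surely,
\[
\lim_{h\downarrow0}\ \sup_{|t-s|\le h}\frac{|Z(t)-Z(s)|}{h^\beta(\log 1/h)^{1-\beta}}
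=\lim_{h\downarrow0}\ \sup_{|t-s|\le h}\frac{d(s,t)}{h^\beta(\log 1/h)^{1-\beta}}
=\rho\,\gamma(0)^\beta .
\]
\textup{(ii)} For every $s\in[0,1)$, almost surely,
\[
\limsup_{h\downarrow0}\frac{d(s,s+h)}{h^\beta(\log\log 1/h)^{1-\beta}}=\rho\,\gamma(0)^\beta .
\]
\end{theorem}

In particular, $Z$ is not H\"older continuous of order $\beta$. Taking $s=0$ in (ii) gives the law of the iterated logarithm for $Z(h)=d(0,h)$.

Our second theorem concerns the set $L_\infty$. The counting measure on the chords of $L_n$, divided by $n^{\beta/2}$, converges to a measure $\ell$ on the chords of $L_\infty$ (Section \ref{sec:known}). It gives mass $d(s,t)$ to the chords separating $s$ from $t$, so it is the length measure of the dual tree. If $\sigma$ is a chord, $|\sigma|$ denotes its Euclidean length and $(\sigma(t))_{0\le t\le1}$ its affine parametrization. Let $\LL(r)=\log\log\max(1/r,e^e)$ and
\[
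\varphi(r)=r^{1+\beta}\LL(r)^{1-\beta},
\]
and let $\HH$ be the Hausdorff measure in the plane defined by the sums $\sum_i\varphi(\diam U_i)$.

\begin{theorem}\label{thm:hausdorff}
Almost surely, $0<\HH(L_\infty)<\infty$ and, for every Borel set $A$,
\begin{equation}\label{formula}
\HH(A\cap L_\infty)=\frac1\rho\Big(\frac\pi\omega\Big)^\beta\int\ell(d\sigma)\,|\sigma|^{1+\beta}\int_0^1\frac{\one_A(\sigma(t))}{\gamma(t)^\beta}\,dt .
\end{equation}
\end{theorem}

We do not have a closed formula for $\gamma$. The next result shows that $\gamma$ is not constant, so that the density in \eqref{formula} is strictly largest at the midpoint of each chord. It also reduces $\gamma(1/2)$ to an explicit recursion. Here $\kappa$ is the constant such that $\E Z(s)=\kappa(s(1-s))^\beta$; it is computed in \cite{BS1}.

\begin{theorem}\label{thm:gamma}
We have $\gamma(t)>\gamma(1/2)$ for every $t\ne1/2$. Moreover $\gamma(1/2)=2\limsup_k g_k^{1/(k\beta)}$, where $g_1=\kappa\,\Gamma(2+\beta)\Gamma(1+\beta)^2/\Gamma(2+2\beta)$ and
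\[
\big((k\beta+1)(k\beta+2)-4\big)\,g_k=2\sum_{j=1}^{k-1}g_jg_{k-j},\qquad k\ge2 .
\]
\end{theorem}

Theorem \ref{thm:hausdorff} should be compared with the work of Graf, Mauldin and Williams \cite{GMW}, where the gauge $r^\beta(\log\log1/r)^{1-\beta}$ appears for random recursive Cantor sets of dimension $\beta$ in the line. Related results for trees are in \cite{Liu,DLG}. Those theorems do not apply here. The boundary of a fragment is a union of arcs, so its mass does not control its extent. Moreover, a displacement of the two feet of a chord moves the point $\sigma(t)$ with weights $1-t$ and $t$, which is why a whole function $\gamma$ is needed.

We borrow several ideas. The scheme of density bounds and economical coverings is classical, see Taylor and Wendel \cite{TW}. The tagged chord of Section \ref{sec:tag} is the size-biased spine of Lyons \cite{Ly}. The comparison of a lamination with a product set appears, at the level of dimensions, in Le Gall and Paulin \cite{LGP}. Equations \eqref{inteq} and \eqref{pde} below are continuous versions of generating function equations of David, Hagendorf and Wiese \cite{DHW}, and the recursion for $g_k$ is equivalent to their equation (62). The main new ingredients are the sharp exponential moment estimates of Section \ref{sec:exp}, including one that is uniform in the aspect ratio, and the matching density bounds of Section \ref{sec:haus}.

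The paper is organized as follows. Section \ref{sec:strips} sets up the recursive structure and Section \ref{sec:exp} studies exponential moments. Theorems \ref{thm:modulus} and \ref{thm:hausdorff} are proved in Sections \ref{sec:mod} and \ref{sec:haus}. Section \ref{sec:gamma} contains the proof of Theorem \ref{thm:gamma} and some comments. The letters $c,C$ denote positive constants, which may depend on parameters already fixed and may change from line to line.

\section{Strips and the transverse measure}\label{sec:strips}

\subsection{Known results}\label{sec:known}

The model is invariant under rotations and reflections. We use the following facts.

\begin{itemize}
\item[(P1)] The limits of sequences of accepted chords do not cross, and their union is $L_\infty$ \cite[Section 2.4]{CLG}. We call them the chords of $L_\infty$. If an accepted chord has feet $0<s<s'<1$, then $Z(s)=\min_{[s,s']}Z$ \cite[Corollary 5.3]{CLG}.
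\item[(P2)] Almost surely, $n^{-\beta/2}H_n(0,\cdot)\to Z$ uniformly, and $Z$ is continuous and not identically zero. Furthermore $\E[\sup Z^2]<\infty$ and $\E Z(s)=\kappa(s(1-s))^\beta$ (\cite[Theorem 3.13, Proposition 4.1]{CLG} and \cite[Theorem 1.1]{BS1}).
\item[(P3)] Let the proposals arrive at Poisson times. The first chord creates two fragments, and the \emph{mass} $m$ of a fragment is the measure of its trace on $\R/\mathbb Z$. Contract the chord and rescale both fragments to unit mass. Given the first chord, the two resulting processes are independent copies of the original one, each run at speed $m^2$ \cite[Remark 2.7, Lemma 3.7]{CLG}.
\end{itemize}

Since $H_n(0,\cdot)$ is the height function of the dual tree of $L_n$, (P2) implies that $n^{-\beta/2}H_n\to d$ uniformly. If $s,s',t,t'$ are in cyclic order and are not feet, the number of chords of $L_n$ joining the arcs $(s,s')$ and $(t,t')$ is
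\[
\tfrac12\big(H_n(s,t)+H_n(s',t')-H_n(s',t)-H_n(s,t')\big).
\]
Hence $n^{-\beta/2}\sum_{\sigma\subset L_n}\delta_\sigma$ converges vaguely, on the space of nondegenerate chords, to a Radon measure $\ell$ carried by the chords of $L_\infty$. At most $H_n(s-\eps,s+\eps)+H_n(s-\eps,s)$ chords have exactly one foot in $(s-\eps,s+\eps)$ or separate $s-\eps$ from $s$. By continuity of $d$, the measure $\ell$ therefore gives no mass to the chords with a prescribed foot, and gives mass $d(s,t)$ to the chords separating $s$ from $t$.

A \emph{disk of mass $m$} is the model rescaled to a circle of length $m$, with $\ell$ multiplied by $m^\beta$. By (P3), given the first chord, the two fragments equipped with the restrictions of $\ell$ are independent disks with the corresponding masses. This \emph{branching property} can be iterated along any exploration which reveals first chords of fragments, chosen according to what has already been revealed.

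\subsection{Strips}

A \emph{strip of shape} $\bv=(a,b)\in(0,\infty)^2$ is a disk of mass $m=a+b$ with two marked points $o,o'$ that cut the circle into a left side of length $a$ and a right side of length $b$. Both sides are parametrized by the distance from $o$. A chord separating the marks is called \emph{transverse} and is identified with a point of $(0,a)\times(0,b)$. Let $\mathcal K$ be the set of transverse chords of $L_\infty$, and let $\nu$ be the restriction of $\ell$ to $\mathcal K$. Since chords do not cross, $\mathcal K$ is totally ordered for the coordinatewise order. The total mass $X$ of $\nu$ has the law of $X(\bv)=X(a,b)$. We have
\[
X(\tau\bv)=\tau^\beta X(\bv),\qquad \E X(\bv)=\kappa w^\beta,\qquad\text{where } w=\frac{ab}{a+b}.
\]
Note that $w$ is an increasing and superadditive function of $\bv$, and that $w\le a\wedge b\le2w$.

The fragments created by the first chord which meet the segment $[oo']$ are again strips, called the \emph{children}. There are three cases.
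\begin{itemize}
\item The chord is transverse and equal to $\bu$, with density $2m^{-2}d\bu$. There are two children, of shapes $\bu$ and $\bv-\bu$.
\item Both feet are on the left. There is one child, of shape $(a',b)$, with density $2a'm^{-2}da'$. The contracted chord becomes a point of its left side, called a \emph{hole}. Given $a'$, this point is uniform on $[0,a']$.
\item Both feet are on the right. This case is symmetric.
\end{itemize}
Thus $F(\bv)=\E[e^{X(\bv)}]$ satisfies, with $*$ denoting convolution in the quadrant,
\begin{equation}\label{inteq}
(a+b)^2F(a,b)=2\int_0^aa'F(a',b)\,da'+2\int_0^bb'F(a,b')\,db'+2\,F*F(a,b).
\end{equation}

Iterating, we obtain the set $\mathcal G_n$ of \emph{substrips} of generation $n$, and the $\sigma$-field $\mathcal F_n$ generated by the chords revealed so far. A substrip $R$ has a shape $\bv_R$, and we define $m_R,w_R,\nu_R,X_R$ accordingly, viewing $\nu_R$ as the restriction of $\nu$ to the chords inside $R$. Let $J_R$ be the number of holes on the sides of $R$, inherited ones included. Each side of $R$ is then a union of at most $J_R+1$ intervals of the corresponding original side. Every chord of $\mathcal K$ lies in the closure of some $R\in\mathcal G_n$, and $\nu=\sum_{R\in\mathcal G_n}\nu_R$. A chord splits the mass of a fragment uniformly, so
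\[
\E\sum_{R\in\mathcal G_n}X_R^2\le C\,\E\sum_{R\in\mathcal G_n}m_R^{2\beta}\le Cm^{2\beta}\Big(\frac2{1+2\beta}\Big)^n .
\]
The right-hand side is summable and bounds $\E[\operatorname{Var}(X\mid\mathcal F_n)]$. Consequently, almost surely,
\begin{equation}\label{mart}
\max_{R\in\mathcal G_n}(m_R+X_R)\longrightarrow0,\qquad \E[X\mid\mathcal F_n]=\kappa\sum_{R\in\mathcal G_n}w_R^\beta\longrightarrow X .
\end{equation}

\subsection{Two elementary lemmas}

The first lemma controls the small pieces that detach from a line of descent. It is in the spirit of the estimates for perpetuities in \cite{GG}.

\begin{lemma}\label{lem:ray}
Let $(m_i)_{i\ge0}$ be a positive adapted sequence with $m_{i+1}\in\{V_{i+1}m_i,(1-V_{i+1})m_i\}$, where $(V_i)$ is adapted and the conditional law of $V_{i+1}\in(0,1/2]$, given the past at time $i$, has density at most $4$. Let $g(x)=x^\beta\one_{\{x\le L\}}$. For every $\theta>0$,
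\[
\E\exp\Big(\theta\sum_{i\ge0}g(m_i-m_{i+1})\Big)\le C,
\]
where $C$ depends only on $\theta$ and $L$.
\end{lemma}

\begin{proof}
For $k\in\mathbb Z$, let $n_k$ be the number of $i$ with $2^{k-1}<m_i\le2^k$. If $n_k>j$, the $j$ variables $V_i$ that follow the entrance in this interval have sum less than $\log2<1$. Hence $\PP(n_k>j)\le4^j/j!$, and the $n_k$ have uniformly bounded exponential moments of every order. By Jensen's inequality, the same holds for $\sum_{k\le k_0}2^{k\beta}n_k$, for any fixed $k_0$. This sum bounds the contribution of the indices with $m_i\le2^{k_0}$.

The other indices contribute at most $L^\beta T$, where $T$ counts the $i$ such that $m_i>2^{k_0}$ and $m_i-m_{i+1}\le L$. The last inequality has conditional probability at most $4L/m_i$, so $\E T\le\sum_{k>k_0}8L2^{-k}\E n_k\le CL2^{-k_0}$. The same bound holds conditionally after any stopping time, whence $\PP(T\ge j)\le(CL2^{-k_0})^j$. Take $k_0$ so large that $\E e^{2\theta L^\beta T}\le2$, and apply the Cauchy--Schwarz inequality.
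\end{proof}

\begin{lemma}\label{lem:trials}
Let $(\mathcal E_i)$ be a filtration and let $A_i\in\mathcal E_{i-1}$, $B_i\in\mathcal E_i$ for $1\le i\le n$. Assume that $\PP(A_i^c)\le\alpha$ and that $\PP(B_i\mid\mathcal E_{i-1})\ge p$ on $A_i$. Then the probability that no $B_i$ occurs is at most $2\alpha+e^{-pn/2}$.
\end{lemma}

\begin{proof}
At least $n/2$ of the $A_i$ occur with probability at least $1-2\alpha$, and $\prod_{j\le i}\exp(p\one_{A_j})\one_{B_j^c}$ is a supermartingale.
\end{proof}

\section{Exponential moments}\label{sec:exp}

Write $\Lambda=\log F\ge0$. By scaling, $\log\E e^{\theta X(\bv)}=\Lambda(\theta^{1/\beta}\bv)$ for $\theta>0$. We will often use the following form of Chebyshev's inequality. If $\E e^{\theta Y}\le C\exp(\Gamma\theta^{1/\beta})$ for all $\theta>0$, then
\begin{equation}\label{cheb}
\PP\big(Y>\rho\,\Gamma^\beta N^{1-\beta}\big)\le Ce^{-N},\qquad N>0 .
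\end{equation}
To see this, choose $\theta$ so that $\Gamma\theta^{1/\beta}=\beta N/(1-\beta)$.

\subsection{A first bound}

\begin{lemma}\label{lem:crude}
There is a constant $C$ such that $\Lambda(\bv)\le C(w^\beta+w)$ for every shape $\bv$.
\end{lemma}

\begin{proof}
Suppose first that $w\le1$. Summing over the children, put $Y=\sum w_R^\beta-w^\beta$ and $\Delta=w-\sum w_R\in[0,w]$. Then $\E Y=0$ and $|Y|\le w^\beta$. Also $Y\ge-w^{\beta-1}\Delta$, because $w_R^\beta\ge w^{\beta-1}w_R$. Therefore
\[
\E Y^2\le w^\beta\,\E|Y|=2w^\beta\,\E Y^-\le2w^{2\beta-1}\,\E\Delta\le2\,\E\Delta .
\]
Let $B=4\kappa^2e^\kappa$. Since $e^x\le1+x+e^\kappa x^2/2$ for $x\le\kappa$,
\[
\E e^{\kappa Y-B\Delta}\le1-\big(B-2\kappa^2e^\kappa-e^\kappa B^2w\big)\E\Delta\le1
\]
as soon as $w\le w_0:=1\wedge(2Be^\kappa)^{-1}$. For such shapes, $\exp\sum_{R\in\mathcal G_n}(\kappa w_R^\beta+Bw_R)$ is a supermartingale. By \eqref{mart} and Fatou's lemma, $\Lambda(\bv)\le\kappa w^\beta+Bw$.

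Next, let $F_T^*(a)=\sup_b\E e^{X(a,b)\wedge T}$, a lower semicontinuous function. It is bounded on $(0,w_0]$, uniformly in $T$. Reveal chords until one of them has a foot on the left side. This takes finitely many steps, and the earlier chords change neither $a$ nor $X$. If the last chord is transverse, its left foot is uniform. Otherwise, the new left side has length $a'$ with density $2a'/a^2\le 2/a$. As $F_T^*\ge1$, both cases give
\begin{equation}\label{riccati}
F_T^*(a)\le\frac2a\int_0^aF_T^*(u)F_T^*(a-u)\,du .
\end{equation}
The function $f(a)=e^{-Ma}F_T^*(a)$ satisfies the same inequality. Choose $M$, independent of $T$, such that $f\le1/8$ on $[w_0/2,w_0]$ and $\int_0^{w_0/2}f\le w_0/16$. Assume that $f\le1/8$ on $[w_0/2,a_1]$ for some $a_1\ge w_0$, and let $\eta=e^{-2T}w_0/64$. For $a\in[a_1,a_1+\eta]$, we treat $u\le\eta$ separately and get
\[
f(a)\le\frac4a\int_0^{a/2}f(u)f(a-u)\,du\le\frac4a\Big(\eta e^{2T}+\frac18\cdot\frac{w_0+a}{16}\Big)\le\frac18 .
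\]
By induction, $f\le1/8$ on $[w_0/2,\infty)$. Letting $T\to\infty$ gives $\Lambda(a,b)\le Ma$ for $a\ge w_0$. By symmetry, $\Lambda(\bv)\le2Mw$ when $w\ge w_0$.
\end{proof}

\subsection{The function $\lambda$}

\begin{lemma}\label{lem:perturb}
For every $p>1$ there is $C_p$ such that, for all shapes $\bv,\bv'$,
\[
\Lambda(\bv')\le\Lambda(p\bv)+C_p\big(1+\|\bv-\bv'\|_1\big).
\]
\end{lemma}

\begin{proof}
Let $m,m'$ be the two masses. If $m'>\sqrt p\,m$, then $m'\le C_p\|\bv-\bv'\|_1$ and Lemma \ref{lem:crude} applies. Otherwise let $\tau=m/m'$ and $q=p^{\beta/2}\ge\tau^{-\beta}$. The shapes $\tau\bv'$ and $\bv$ can be realized in one disk of mass $m$, by moving one mark by $\delta=|\tau a'-a|\le2\|\bv-\bv'\|_1$. The triangle inequality for $d$ gives $X(\tau\bv')\le X(\bv)+X'$, where $X'$ has the law of $X(\delta,m-\delta)$. If $q'$ is conjugate to $q$, H\"older's inequality yields
\[
\Lambda(\bv')\le\log\E e^{q(X(\bv)+X')}\le\log\E e^{q^2X(\bv)}+\log\E e^{qq'X'} .
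\]
The first term is $\Lambda(p\bv)$, and the second is at most $C_p(1+\delta)$ by Lemma \ref{lem:crude}.
\end{proof}

\begin{proposition}\label{prop:lambda}
The limit $\lambda(\bv)$ in \eqref{defgamma} exists, and $0<\lambda(\bv)\le Cw$. Moreover:
\begin{itemize}
\item[(i)] For every $p>1$ and every shape $\bv$, we have $\Lambda(\bv)\le p\lambda(\bv)+2\log(1+m)+C_p$.
\item[(ii)] If $\bv_n\to\bv\in(0,\infty)^2$ and $N_n\to\infty$, then $\Lambda(N_n\bv_n)/N_n\to\lambda(\bv)$ and, for every $x>0$,
\begin{equation}\label{tail}
\PP\big(X(\bv_n)>\rho\,\lambda(\bv)^\beta(xN_n)^{1-\beta}\big)=e^{-(x+o(1))N_n}.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
For the moment, define $\lambda$ as the lower limit. It is homogeneous of degree one, and $\lambda\le Cw$ by Lemma \ref{lem:crude}. For $a,b\ge2$, let
\[
\psi_n(\bv)=\inf\{\Lambda(\bu):\|\bu-n\bv\|_\infty\le1\}.
\]
Let $n=j+k$ and consider a strip of shape $n\bv+\mathbf e$ with $\|\mathbf e\|_\infty\le1$. With probability at least $(2nm)^{-2}$, its first chord is transverse and lies in the unit square centered at $j\bv+\mathbf e/2$. The shapes of the children are then within distance $1$ of $j\bv$ and $k\bv$. Hence
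\[
\psi_n(\bv)\ge\psi_j(\bv)+\psi_k(\bv)-2\log(2nm).
\]
Take $j=\lfloor n/2\rfloor$, so that $jk\ge n^2/5$. An induction gives
\[
\psi_n(\bv)\ge n\big(\psi_1(\bv)-2\log(10m)\big)+2\log(10mn).
\]
We apply this to $p\bv$. Lemma \ref{lem:perturb} shows that $\psi_1(p\bv)\ge\Lambda(\bv)-C_p$, and thus
\[
\Lambda(np\bv)\ge n\big(\Lambda(\bv)-C_p-2\log(10pm)\big).
\]
Since $N\mapsto\Lambda(N\bv)$ is nondecreasing, (i) follows when $a,b\ge2$. For other shapes, (i) follows from Lemma \ref{lem:crude}.

Applying (i) to $N\bv$ and letting $N\to\infty$, then $p\downarrow1$, shows that the limit exists. By Jensen's inequality, $\Lambda(N\bv)\ge\kappa(Nw)^\beta$. This grows faster than $\log N$, so (i) forces $\lambda(\bv)>0$.

The first assertion in (ii) follows from Lemma \ref{lem:perturb}, used in both directions. Let $Y_n=N_n^{\beta-1}X(\bv_n)$. For $\theta>0$ we obtain $N_n^{-1}\log\E e^{\theta N_nY_n}\to\lambda(\bv)\theta^{1/\beta}$. For $\theta\le0$ the limit is $0$, by Jensen's inequality and $Y_n\ge0$. The limit function is finite and differentiable on $\R$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, $Y_n$ satisfies a large deviation principle with speed $N_n$ and rate function $(y/(\rho\lambda(\bv)^\beta))^{1/(1-\beta)}$ on $[0,\infty)$. This gives \eqref{tail}.
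\end{proof}

For a nonzero $\xi\in[0,\infty)^2$, put $\gamma_\xi=\sup_\bv\lambda(\bv)/\langle\xi,\bv\rangle$. Then $\gamma(t)=\gamma_{(1-t,t)}$ and $\gamma_{\tau\xi}=\gamma_\xi/\tau$. We have $\lambda(1,1)\le\gamma(t)\le C$, and $\gamma$ is symmetric. The function $1/\gamma$ is an infimum of affine functions. It is thus concave and upper semicontinuous, hence continuous on $[0,1]$.

If $\xi\in(0,\infty)^2$ and $\gamma'>\gamma_\xi$, Proposition \ref{prop:lambda}(i) and Lemma \ref{lem:crude} provide $C,L$ such that
\begin{equation}\label{xibound}
\Lambda(\bv)\le\gamma'\langle\xi,\bv\rangle+Cm^\beta\one_{\{m\le L\}}\qquad\text{for every }\bv .
\end{equation}

\subsection{Very asymmetric strips}

When $\xi=(1,0)$, the term $\log(1+m)$ in Proposition \ref{prop:lambda}(i) cannot be absorbed, and another argument is required.

\begin{proposition}\label{prop:asym}
If $\gamma'>\gamma(0)$, there is $C$ such that $\Lambda(a,b)\le\gamma'a+C$ for all $a,b>0$.
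\end{proposition}

\begin{proof}
Let $F^*(a)=\sup_bF(a,b)$ and $\gamma^*=\limsup_{a\to\infty}a^{-1}\log F^*(a)$. By Lemma \ref{lem:crude}, $\gamma^*<\infty$ and $F^*$ is bounded on bounded sets. It suffices to prove that $\gamma^*\le\gamma(0)$.

Fix $\eps>0$ and put $B=e^{\eps a}$. Starting from the shape $(a,b)$, reveal chords until either the right side has length at most $B$, or a chord with a left foot appears. Under successive chords with both feet on the right, the right lengths $b_i$ are such that the $\log(b/b_i)$, $i\ge1$, form a Poisson process of rate $2$. At the shape $(a,b_i)$, a left foot appears with probability at most $2a/b_i$. The second alternative therefore has probability at most
\[
\E\sum_{i\ge0}\frac{2a}{b_i}\one_{\{b_i>B\}}\le2a\Big(\frac1B+\int_B^\infty\frac{2\,dx}{x^2}\Big)=\frac{6a}B .
\]
Arguing as for \eqref{riccati}, we get
\[
F^*(a)\le\sup_{b\le B}F(a,b)+\frac{12}B\int_0^aF^*(u)F^*(a-u)\,du .
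\]
Since $F^*(u)\le Ce^{(\gamma^*+\eps/2)u}$, the last term is at most $Cae^{(\gamma^*-\eps/2)a}$. By Proposition \ref{prop:lambda}(i), the first term is at most $e^{p\gamma(0)a+C_p}(1+a+B)^2$. Thus $\gamma^*\le\max(p\gamma(0)+2\eps,\gamma^*-\eps/2)$, which means that $\gamma^*\le p\gamma(0)+2\eps$. Let $p\downarrow1$ and $\eps\downarrow0$.
\end{proof}

\section{The modulus of continuity}\label{sec:mod}

In this section we prove Theorem \ref{thm:modulus}.

\subsection{Upper bounds}

\begin{lemma}\label{lem:sup}
If $\gamma'>\gamma(0)$, there is $C$ such that, for every arc $I$ of length $h<1$ and every $N\ge1$,
\[
\PP\Big(\sup_{s,t\in I}d(s,t)>\rho(\gamma'h)^\beta N^{1-\beta}\Big)\le Ce^{-N}.
\]
\end{lemma}

\begin{proof}
Let $\gamma(0)<\gamma''<\gamma'$. The variable $d(s,s+u)$ has the law of $X(u,1-u)$. By Proposition \ref{prop:asym} and \eqref{cheb}, it exceeds $\rho(\gamma''u)^\beta N^{1-\beta}$ with probability at most $Ce^{-N}$. Apply this to all pairs of points in the subdivision of $I$ into $2^{j_0}$ equal parts. For each $j>j_0$, apply it with $N+j$ in place of $N$ to neighboring points in the subdivision into $2^j$ parts. Outside an event of probability $C(4^{j_0}+\sum_j2^je^{-j})e^{-N}$, the continuity of $d$ gives
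\[
\sup_{s,t\in I}d(s,t)\le\rho(\gamma''h)^\beta N^{1-\beta}\Big(1+2\sum_{j>j_0}2^{-j\beta}(1+j)^{1-\beta}\Big).
\]
It remains to choose $j_0$ large.
\end{proof}

Let $h_n=(1+\eps)^{-n}$. There are $O(1/h_n)$ arcs of length $(1+\eps)h_n$ such that any two points at distance at most $h_n$ lie in one of them. We apply Lemma \ref{lem:sup} to these arcs with $N=(1+\eps)\log(1/h_n)$, and to the single arc $[s,s+h_n]$ with $N=(1+\eps)\log n$. The Borel--Cantelli lemma and monotonicity in $h$ give the upper bounds in (i) and (ii), on letting $\eps\downarrow0$ and $\gamma'\downarrow\gamma(0)$. Here we also use $|Z(t)-Z(s)|\le d(s,t)$.

\subsection{Lower bounds}

Fix $b>0$ and a small $\eps>0$, and write $B=1+b$ and $\lambda=\lambda(1,b)$. Since $\gamma(0)=\sup_b\lambda(1,b)$, it is enough to obtain the lower bound $\rho\lambda^\beta$, up to a factor that tends to $1$ as $\eps\to0$.

Suppose that the first chord of a fragment has both feet $s_1<s_2$ in the same boundary arc of this fragment, with $s_2-s_1\in[(1-\eps)Bh,Bh]$. We then say that it makes an \emph{$h$-cap}, and we put $u=(s_2-s_1)/B\in[(1-\eps)h,h]$. The chord cuts off a fragment whose only arc is $[s_1,s_2]$. By the branching property, $d(s_1,s_1+u)$ has the conditional law of $u^\beta X(1,b)$.

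\subsubsection*{Proof of \textup{(i)}}
Let $h$ be small and $\delta=h^{1-\eps}$. Starting from the whole disk, reveal the first chord of every fragment of mass greater than $\delta$. For the successive fragments containing an independent uniform point, the variables $\log(1/m)$ form a Poisson process of rate $2$. Hence the mean number of revealed chords is $1+\int_\delta^12x^{-2}dx\le2/\delta$.

Their feet and the point $0$ cut the circle into arcs. By Markov's inequality, the arcs shorter than $2Bh$ have total length at most $1/2$, except with probability $O(h^\eps)$. In that case at least $1/(2\delta)$ of the remaining fragments contain an arc of length at least $2Bh$. In each of them, independently, the first chord makes an $h$-cap in such an arc with probability at least $c(h/\delta)^2=ch^{2\eps}$. Given this, (P1) and \eqref{tail} show that
\begin{equation}\label{bigincr}
Z(s_1+u)-Z(s_1)=d(s_1,s_1+u)\ge\rho\big(\lambda(1-\eps)h\big)^\beta\big((1-5\eps)\log1/h\big)^{1-\beta}
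\end{equation}
with probability at least $h^{1-4\eps}$. So the probability that \eqref{bigincr} holds for no $s_1$ and no $u\le h$ is at most $O(h^\eps)+\exp(-ch^{-\eps})$. This is summable along $h_n=(1+\eps)^{-n}$, and we conclude by the Borel--Cantelli lemma and monotonicity. \qed

\subsubsection*{Proof of \textup{(ii)}}
By rotation invariance, we may take $s$ uniform and independent of the triangulation. Let $P_i$ be the fragment of generation $i\ge1$ that contains $s$. Denote its mass by $m_i$, and the counterclockwise distance from $s$ to the end of its arc in $P_i$ by $l_i$. Given $P_1,\dots,P_i$, the point $s$ is uniform on the arcs of $P_i$. A given boundary chord of $P_i$ thus remains a boundary chord of $P_{i+1}$ with probability $2/3$. It follows that $P_i$ has on average at most $3$ arcs, and that $\PP(l_i<xm_i)\le3x$. Also $\E\log(1/m_i)=i/2$.

Fix a large $n$. For $i\le n$, the event
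\[
A_i=\{l_i\ge n^{-\eps}m_i,\ m_i\ge\exp(-n^{1+\eps})\}
\]
has probability $1-O(n^{-\eps})$. On $A_i$, put $h=n^{-\eps}m_i/(2B)$. Let $B_i$ be the event that $A_i$ holds, that the first chord of $P_i$ makes an $h$-cap with $s<s_1<s+\eps h$, and that
\[
d(s_1,s_1+u)\ge\rho(\lambda u)^\beta\big((1-4\eps)\log n\big)^{1-\beta}.
\]
Condition on $s$, on $P_1,\dots,P_i$ and on everything outside $P_i$. On $A_i$, the event $B_i$ then has probability at least $cn^{-2\eps}n^{-1+3\eps}$, by \eqref{tail}. Moreover, $B_i$ is determined by the corresponding data for $i+1$. By Lemma \ref{lem:trials}, some $B_i$ occurs with probability tending to $1$. Almost surely, this happens for infinitely many $n$.

On $B_i$, the point $t=s_1+u$ satisfies $d(s,t)\ge d(s_1,t)$, since the chords separating $s_1$ from $t$ lie in the cap. Furthermore $(1-\eps)h\le t-s\le(1+\eps)h\le n^{-\eps}$ and $\LL(t-s)\le(1+2\eps)\log n$. The lower bound follows. \qed

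\section{The Hausdorff measure}\label{sec:haus}

We first treat a straightened version of the lamination. Until Section \ref{sec:transfer}, we work with a strip of mass $1$ whose left side has a uniformly distributed length, and we fix $\xi\in(0,\infty)^2$. Let $K\subset\R$ and $\mu$ be the images of $\mathcal K$ and $\nu$ under $\sigma\mapsto\langle\xi,\sigma\rangle$. This map is injective on $\mathcal K$, so $\mu$ has no atoms. Put
\[
\bar\mu=\mu\otimes\mathrm{Leb},\qquad D=\rho\,(\omega\gamma_\xi)^\beta .
\]

\begin{proposition}\label{prop:product}
Almost surely, the restriction of $\HH$ to $K\times\R$ equals $D^{-1}\bar\mu$.
\end{proposition}

The two marks of a substrip $R$ are points of $[0,a]\times[0,b]$ in the original coordinates, with $o=(0,0)$ and $o'=(a,b)$. The \emph{span} $I_R$ is the interval between their images under $\langle\xi,\cdot\rangle$. It carries the image $\mu_R$ of $\nu_R$, and $|I_R|\ge\langle\xi,\bv_R\rangle$. An only child has the same span as its parent, whereas two children divide the span of their parent at a point with a continuous law.

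\subsection{A tagged chord}\label{sec:tag}

Define a law $\Q$ for the strip together with a transverse chord $\sigma$ by
\[
\EQ[\Phi]=\E\Big[\int\nu(d\sigma)\,\Phi(\sigma)\Big]\Big/\E X .
\]
Let $R_n\in\mathcal G_n$ be the substrip containing $\sigma$. We write $a_n,b_n,m_n,w_n,J_n$ for its characteristics, and put $A_n=m_n/w_n$. When $R_{n-1}$ has two children, the other one is called the sibling $S_n$; its mass is $m_{n-1}-m_n$. Let $\mathcal E_n$ be generated by $R_0,\dots,R_n$ and everything outside $R_n$. The branching property and the formula $\E X(\bv)=\kappa w^\beta$ give the usual spinal description \cite{Ly}.
\begin{itemize}
\item For a nonnegative $\Phi(R)$ depending only on the ancestry of $R$ and on what happens outside $R$,
\begin{equation}\label{manytoone}
\E\sum_{R\in\mathcal G_n}w_R^\beta\,\Phi(R)=\E[w_0^\beta]\ \EQ[\Phi(R_n)].
\end{equation}
\item Given $\mathcal E_n$, the pair formed by the first chord of $R_n$ and the child $R_{n+1}$ has density $(w_{n+1}/w_n)^\beta$ with respect to the law of this chord under $\PP$ times the counting measure on the children.
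\item Given the sequence $(R_n)$ and the chord $\sigma$, the siblings evolve independently, as under $\PP$.
\end{itemize}
The sum of the above densities over the children is at most $2$. Hence $(m_n)$ satisfies the assumptions of Lemma \ref{lem:ray} under $\Q$.

\begin{lemma}\label{lem:spine}
For all $n\ge0$ and $p\ge1$, we have $\EQ A_n\le C$, $\EQ\log(1/m_n)\le Cn$ and $\EQ J_n^p\le C_p$.
\end{lemma}

\begin{proof}
Consider under $\PP$ a strip of mass $m$ for which $a/m$ is uniform. The mean measure of the shapes $(a',b')$ of its children has density
\[
m^{-3}\big(2a'+2b'+4(m-a'-b')\big)\one_{\{a'+b'<m\}},
\]
which depends only on $a'+b'$. By induction the same is true in every generation (compare \cite[Proposition 3.9]{CLG}). By \eqref{manytoone}, $z=a_n/m_n$ has under $\Q$ a density proportional to $(z(1-z))^\beta$. Since $A_n=1/(z(1-z))$, the first bound follows.

In the notation of Lemma \ref{lem:ray}, $V_{n+1}\le m_{n+1}/m_n\le1-V_{n+1}$. This gives the second bound, and also $\EQ[m_{n+1}/m_n\mid\mathcal E_n]\le7/8$.

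A hole created in $R_j$ is uniform on a side of $R_j$, independently of the later evolution inside $R_j$. The probability that it is created and lies on a side of $R_n$ is therefore at most
\[
\EQ\Big[\frac{a_n}{a_j}\vee\frac{b_n}{b_j}\Big]\le\EQ\Big[A_j\frac{m_n}{m_j}\Big]\le C(7/8)^{n-j}.
\]
As $J_n$ is bounded by the sum over $j\le n$ of the indicators of these events, Minkowski's inequality gives the third bound.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{lem:weighted}
Let $\gamma'>\gamma_\xi$, let $f\ge0$ be a step function with compact support, and put $x=\langle\xi,\sigma\rangle$. There is $C$ such that, for all $r,\theta>0$,
\[
\EQ\exp\Big(\theta\int f\Big(\frac{x'-x}r\Big)\mu(dx')\Big)\le C\exp\Big(\gamma'\theta^{1/\beta}r\int f^{1/\beta}\Big).
\]
\end{lemma}

\begin{proof}
Let $k$ be the number of jumps of $f$, and put $\delta=\theta^{-1/\beta}$ and $\tilde f=f((\cdot-x)/r)$. We first take $x$ deterministic. For a substrip $R$ with given sides, evolving under $\PP$, define
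\[
\Psi(R)=\log\E\exp\Big(\theta\int\tilde f\,d\mu_R\Big)-\frac{\gamma'}\delta\int_{I_R}\tilde f^{1/\beta}.
\]
Call $R$ \emph{plain} if $\tilde f$ has no jump in the interior of $I_R$. The function $f$ takes finitely many values, so \eqref{xibound} and the inequality $|I_R|\ge\langle\xi,\bv_R\rangle$ give
\begin{equation}\label{plain}
\Psi(R)\le Cg(m_R/\delta)\qquad\text{if $R$ is plain}.
\end{equation}
Here $g$ is as in Lemma \ref{lem:ray}, and the constants $C,L$ do not depend on $x,r,\theta$ or $R$.

If $R$ is not plain, reveal the first chords of $R$ and of all its descendants that are not plain. Each jump of $\tilde f$ in the interior of $I_R$ determines an adapted infinite line of descent, consisting of the substrips whose span contains it. The exploration leaves plain substrips, each of which is a sibling of a member of one of these lines. They have spans with disjoint interiors, they are conditionally independent, and by \eqref{mart} they carry all of $\mu_R$. By \eqref{plain},
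\[
e^{\Psi(R)}\le\E\prod_{\text{lines}}\exp\Big(C\sum_ig\big((m_i-m_{i+1})/\delta\big)\Big),
\]
where $(m_i)$ denotes the masses along a line. There are at most $k$ lines. H\"older's inequality and Lemma \ref{lem:ray} show that $\Psi(R)\le C$, uniformly in $x,r,\theta$ and $R$.

Now work under $\Q$ and condition on $(R_n)$ and $\sigma$. By \eqref{mart}, $\mu=\sum_n\mu_{S_n}$. The spans of the siblings have disjoint interiors, so at most $k$ siblings are not plain. The conditional expectation of the exponential in the statement is thus at most
\[
\exp\Big(\frac{\gamma'r}\delta\int f^{1/\beta}+kC+C\sum_ng\big((m_n-m_{n+1})/\delta\big)\Big).
\]
One more application of Lemma \ref{lem:ray} completes the proof.
\end{proof}

Let $r_n=q^n$ with $q\in(0,1)$. Apply Lemma \ref{lem:weighted} and \eqref{cheb} with $N=(1+\eps)\log n$. The Borel--Cantelli lemma shows that almost surely, for $\mu$-almost every $x$,
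\begin{equation}\label{stepdens}
\limsup_{n\to\infty}\frac{r_n}{\varphi(r_n)}\int f\Big(\frac{x'-x}{r_n}\Big)\mu(dx')\le\rho\Big(\gamma_\xi\int f^{1/\beta}\Big)^\beta .
\end{equation}
This holds simultaneously for all rational $q$ and all $f$ in a given countable family.

Let $U$ be a closed set of diameter at most $r_n$ that meets $\{x\}\times\R$, and let $r_nl(u)$ be the diameter of its vertical section at abscissa $x+r_nu$. Suppose that $l(u)$ and $l(u')$ both exceed $y\ge0$. Joining the top of each section to the bottom of the other, we find that $(u-u')^2+y^2\le1$. Hence $\{l>y\}$ is a subset of $[-1,1]$ of diameter at most $\sqrt{1-y^2}$.

Given $k$, let $B_j$ be the smallest closed interval with endpoints in $k^{-1}\mathbb Z$ that contains $\{l>j/k\}$, and put $f=k^{-1}\sum_{j=0}^{k-1}\one_{B_j}$. Then $f\ge l$, and $f$ belongs to a finite family that depends only on $k$. The intervals $B_j$ are nested and $|B_j|\le\sqrt{1-(j/k)^2}+2/k$. So, uniformly in $U$ as $k\to\infty$,
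\[
\int f^{1/\beta}\le\int_0^1\sqrt{1-y^2}\,d(y^{1/\beta})+o(1)=\omega+o(1).
\]
Since $\bar\mu(U)\le r_n\int f((x'-x)/r_n)\,\mu(dx')$, we may use \eqref{stepdens}, then let $k\to\infty$ and $q\uparrow1$. Almost surely, for $\mu$-almost every $x$,
\[
\limsup_{\diam U\to0}\frac{\bar\mu(U)}{\varphi(\diam U)}\le D,
\]
where $U$ ranges over the closed sets meeting $\{x\}\times\R$. By the mass distribution principle, $\HH(A)\ge D^{-1}\bar\mu(A)$ for every Borel set $A$.

\subsection{Upper bound}

Fix $D'\in(0,D)$. Call a closed disk $U$ \emph{heavy} if $\bar\mu(U)\ge D'\varphi(\diam U)$. Call $x\in K$ \emph{good} if $(x,0)$ belongs to arbitrarily small heavy disks. By translation, the same is then true of $(x,y)$ for every $y$.

\begin{lemma}\label{lem:bad}
Almost surely, $\HH(\{x\in K:x\text{ is not good}\}\times\R)=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: parameters.} For $1\le j\le k$, let $y_j$ be the minimum of $2\sqrt{u(1-u)}$ on $[(j-1)/k,j/k]$. Then $y_1=y_k=0$, and $\omega_k:=k^{-1}\sum_jy_j^{1/\beta}\to\omega$ as $k\to\infty$. Choose a shape $\bv$ with $\langle\xi,\bv\rangle=1$, an integer $k$, then $\eta>0$, and finally $\eps>0$, such that
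\begin{equation}\label{params}
\rho\big(\lambda(\bv)\omega_k\big)^\beta\Big(\frac{1-\eta}{1+2\eps}\Big)^{1-\beta}>D',\qquad(8k+11)\eps<\eta/2 .
\end{equation}
Put $x_j=(1-\eta)y_j^{1/\beta}/(k\omega_k)$, so that $\sum_jx_j=1-\eta$.

\smallskip
\emph{Step 2: one trial.} Work under $\Q$, and let $n$ be large. Say that $i\le n$ is \emph{regular} if
\[
J_i\le n^\eps,\qquad A_i\le n^\eps,\qquad m_i\ge\exp(-n^{1+\eps}).
\]
By Lemma \ref{lem:spine}, this has probability $1-O(n^{-\eps})$. If $i$ is regular, the longest hole-free interval on each side of $R_i$ has length at least $w_i/(J_i+1)\ge m_in^{-2\eps}/2$. Let $\mathbf p$ be the center of the product of these two intervals, and put $r=m_in^{-3\eps}$. For $0\le j\le k$, let $Q_j$ be the square of side $rn^{-\eps}$ centered at $\mathbf p+(j/k)r\bv$. For large $n$, these squares lie in the product and are strictly ordered in both coordinates.

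We require that the first chords of $R_i,R_{i+1},\dots,R_{i+k}$ be transverse and fall in $Q_0,Q_k,Q_{k-1},\dots,Q_1$ respectively, and that $R_{i+k+1}$ be the substrip between the chords in $Q_0$ and $Q_1$. Under $\PP$, each chord falls in its square with probability at least $n^{-8\eps}$. The densities of the $k+1$ steps multiply to $(w_{i+k+1}/w_i)^\beta\ge cn^{-3\eps}$. So our requirement has probability at least $cn^{-(8k+11)\eps}$ given $\mathcal E_i$.

When it is met, for $2\le j\le k$, the substrip $S^j$ between the chords in $Q_{j-1}$ and $Q_j$ is a sibling without holes, of shape $r(\bv/k+O(n^{-\eps}))$. We further require that
\begin{equation}\label{heavysib}
X_{S^j}\ge\rho\big(r\lambda(\bv)/k\big)^\beta(x_j\log n)^{1-\beta}\qquad\text{whenever }x_j>0 .
\end{equation}
By independence and \eqref{tail}, this has conditional probability $n^{-1+\eta+o(1)}$, uniformly in the positions of the chords. If $i$ is regular and all these requirements are met, we say that the trial at $i$ \emph{succeeds}. This event belongs to $\mathcal E_{i+k+1}$. Given $\mathcal E_i$, it has probability at least $n^{-1+\eta/3}$ when $i$ is regular and $n$ is large.

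Suppose that the trial succeeds, and put $x_*=\langle\xi,\mathbf p\rangle$. Up to errors $O(rn^{-\eps})$ in the endpoints, the span of $S^j$ is $x_*+r[(j-1)/k,j/k]$ and that of $R_{i+k+1}$ is $x_*+r[0,1/k]$. Let $U$ be the disk with center $(x_*+r/2,0)$ and diameter $r(1+Cn^{-\eps})$, with $C$ large enough. It contains $I_{R_{i+k+1}}\times\{0\}$, and its vertical sections over $I_{S^j}$ have length at least $ry_j$. By \eqref{heavysib},
\[
\bar\mu(U)\ge\sum_jry_jX_{S^j}\ge\rho\big(\lambda(\bv)\omega_k\big)^\beta r^{1+\beta}\big((1-\eta)\log n\big)^{1-\beta}.
\]
For large $n$ we have $\LL(\diam U)\le(1+2\eps)\log n$, so $U$ is heavy by \eqref{params}. Its diameter is at most $2n^{-3\eps}$.

\smallskip
\emph{Step 3: the covering.} Perform a trial at each multiple $i$ of $k+1$ with $i+k+1\le n$. Let $\mathcal B_n$ be the set of $R\in\mathcal G_n$ such that no trial succeeds along the ancestral line of $R$. By Lemma \ref{lem:trials},
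\[
\Q(R_n\in\mathcal B_n)\le Cn^{-\eps}.
\]
If $x\in K$ is not good, Step 2 shows that for all large $n$ the corresponding chord lies in the closure of some $R\in\mathcal B_n$. The transverse chords in the closure of $R$ lie in at most $(J_R+1)^2$ rectangles with sides at most $m_R$. The product of their projection with $[0,1]$ is therefore covered by $C(J_R+1)^2/m_R$ squares of diameter $m_R$. The $\varphi$-sum of the resulting covering is at most a constant times
\[
\Sigma_n=\sum_{R\in\mathcal B_n}(J_R+1)^2\,m_R^\beta\,\LL(m_R)^{1-\beta}.
\]
By Lemma \ref{lem:spine}, $\Q(\LL(m_n)>\log n+t)\le Ce^{-t}$, so the norm of $\LL(m_n)$ in $L^3(\Q)$ is $O(\log n)$. Using \eqref{manytoone}, H\"older's inequality and Lemma \ref{lem:spine} again,
\begin{align*}
\E\Sigma_n&=C\,\EQ\big[\one_{\{R_n\in\mathcal B_n\}}(J_n+1)^2A_n^\beta\LL(m_n)^{1-\beta}\big]\\
&\le C(\EQ A_n)^\beta\big(\Q(R_n\in\mathcal B_n)^{1/3}\log n\big)^{1-\beta}\longrightarrow0 .
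\end{align*}
Hence $\liminf\Sigma_n=0$ almost surely, and the mesh of the coverings tends to $0$ by \eqref{mart}. For every $n_0$, the points which are covered for all $n\ge n_0$ thus form an $\HH$-null set. Taking the union over $n_0$ and over vertical integer translations proves the lemma.
\end{proof}

Let $A\subset K\times\R$ be a bounded Borel set, let $O\supset A$ be bounded and open, and let $\delta>0$. Every point of $A$ with a good abscissa lies in arbitrarily small heavy disks contained in $O$. By Vitali's covering lemma \cite[Section 1.5.1]{EG}, there are disjoint such disks $U_i$, of diameter less than $\delta$, such that for every $j$ these points are covered by the $U_i$, $i\le j$, and the fivefold enlargements of the $U_i$, $i>j$. Now $\sum_i\varphi(\diam U_i)\le\bar\mu(O)/D'<\infty$ and $\varphi(5r)\le C\varphi(r)$. Letting $j\to\infty$ and $\delta\to0$, and using Lemma \ref{lem:bad}, we get $\HH(A)\le\bar\mu(O)/D'$. Outer regularity and $D'\uparrow D$ give $\HH(A)\le D^{-1}\bar\mu(A)$. This completes the proof of Proposition \ref{prop:product}. \qed

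\subsection{Proof of Theorem \ref{thm:hausdorff}}\label{sec:transfer}

Take a sequence of independent pairs of uniform points of the circle, independent of the triangulation. Almost surely, these pairs are dense, and Proposition \ref{prop:product} holds for each of the associated strips and each $\xi$ with positive rational coordinates.

Let $z_0=\sigma_0(t_0)$, with $0<t_0<1$, be a point of $L_\infty$ in the open disk. Choose one of our pairs that is separated by $\sigma_0$, and orient the transverse chords from left to right. Since $\sigma_0$ is the only chord through $z_0$, compactness shows that all points of $L_\infty$ close to $z_0$ lie on chords close to $\sigma_0$. In particular these chords are transverse.

Choose Cartesian coordinates $(x,y)$ in which $z_0=0$, the chord $\sigma_0$ is vertical, and $o'$ has a positive abscissa. A chord $\sigma=(u,v)$ close to $\sigma_0$ is contained in a graph $x=\phi(u,v,y)$, where $\phi$ is smooth. The feet move at speed $2\pi$ with respect to $u$ and $v$. At the feet of $\sigma_0$, the unit tangent of the circle has horizontal component $|\sigma_0|/2$. So at the point $(\sigma_0,0)$ we have
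\[
\partial_y\phi=0,\qquad(\partial_u\phi,\partial_v\phi)=\xi_0:=\pi|\sigma_0|\,(1-t_0,t_0).
\]
For a rational $\xi$, define a map on a neighborhood of $(\langle\xi,\sigma_0\rangle,0)$ in $K\times\R$ by
\[
\Theta\big(\langle\xi,\sigma\rangle,y\big)=\big(\phi(\sigma,y),y\big),\qquad\sigma\in\mathcal K .
\]
Its image is a neighborhood of $z_0$ in $L_\infty$. Because $\mathcal K$ is totally ordered,
\[
\|\sigma-\sigma'\|_1\le|\langle\xi,\sigma-\sigma'\rangle|/\min(\xi_1,\xi_2),\qquad\sigma,\sigma'\in\mathcal K .
\]
Given $\eps>0$, Taylor's formula therefore shows that $\Theta$ is $(1+\eps)$-bi-Lipschitz, provided that $\xi$ is close enough to $\xi_0$ and the neighborhood is small enough. As $\varphi$ is regularly varying, $\Theta$ then distorts $\HH$ by a factor at most $(1+\eps)^{1+\beta}$.

The image of $\bar\mu$ under $\Theta$ is $\ell(d\sigma)\,dy$. In a small enough neighborhood, and for $\xi$ close enough to $\xi_0$, we have $dy=|\sigma|\,dt$ and $\gamma_\xi=\gamma(t)/(\pi|\sigma|)$ up to factors $1+\eps$, by continuity. By Proposition \ref{prop:product}, the two sides of \eqref{formula} agree up to a factor $1+O(\eps)$ on all Borel subsets of this neighborhood. Countably many such neighborhoods cover the part of $L_\infty$ in the open disk, and neither side charges the unit circle. Letting $\eps\to0$ proves \eqref{formula}.

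The total mass is positive since $\ell\ne0$. For finiteness, note that $\ell$-almost every chord of length greater than $2\pi/n$ separates two consecutive multiples of $1/n$. Hence $\E\,\ell(|\sigma|>2\pi/n)\le n\,\E Z(1/n)\le\kappa n^{1-\beta}$, and $\E\int|\sigma|^{1+\beta}\ell(d\sigma)<\infty$. \qed

\section{The function $\gamma$ and final comments}\label{sec:gamma}

\subsection{Proof of Theorem \ref{thm:gamma}}

For $p,q>0$, let
\[
G(p,q)=\iint e^{-pa-qb}F(a,b)\,da\,db .
\]
By Proposition \ref{prop:lambda}, $G(p,q)$ is finite if $\gamma_{(p,q)}<1$ and infinite if $\gamma_{(p,q)}>1$. In the first region, \eqref{inteq} becomes
\begin{equation}\label{pde}
(\partial_p+\partial_q)^2G+\frac2p\,\partial_pG+\frac2q\,\partial_qG=2G^2 .
\end{equation}
In particular, $G_0(s)=G(s,s)$ has abscissa of convergence $s_*=\gamma(1/2)/2$, and it solves the Emden--Fowler equation
\begin{equation}\label{ode}
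G_0''+\frac2sG_0'=2G_0^2,\qquad s>s_* .
\end{equation}
Expanding the exponential gives $G_0(s)=\sum_{k\ge0}g_ks^{-2-k\beta}$, where $g_k=\Gamma(2+k\beta)\int_0^1\E[Z(u)^k]\,du/k!$. Substituting in \eqref{ode} yields the recursion of the theorem, and $s_*=\limsup g_k^{1/(k\beta)}$.

It remains to prove the strict inequality. Put $u=-G_0'>0$. Equation \eqref{ode} gives $(s^4u^2)'=\frac43s^4(G_0^3)'$. If $G_0$ were bounded near $s_*$, then $u$ would be bounded too, and \eqref{ode} would continue $G_0$ analytically across $s_*$. This is impossible for the Laplace transform of a positive function. So $G_0\to\infty$ and $u^2\asymp G_0^3$ as $s\downarrow s_*$. By integration, $G_0\asymp(s-s_*)^{-2}$ and $u\asymp(s-s_*)^{-3}$.

Next, let
\[
W(s)=\partial_\delta^2\,G(s+\delta,s-\delta)\big|_{\delta=0}=\iint(a-b)^2e^{-s(a+b)}F(a,b)\,da\,db .
\]
Differentiating \eqref{pde} twice in $\delta$, and \eqref{ode} once in $s$, we find
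\[
W''+\frac2sW'=\Big(4G_0+\frac4{s^2}\Big)W+\frac{4u}{s^3},\qquad u''+\frac2su'=\Big(4G_0+\frac2{s^2}\Big)u .
\]
Thus $s^2(W'u-Wu')$ has derivative $2uW+4u^2/s>0$. It tends to $0$ at infinity, so it is negative and $W/u$ is decreasing. Consequently,
\begin{equation}\label{Wlower}
W(s)\ge c\,(s-s_*)^{-3}\qquad\text{as }s\downarrow s_* .
\end{equation}

Since $1/\gamma$ is concave and symmetric, $\gamma$ is nonincreasing on $[0,1/2]$. Suppose that $\gamma(t)=\gamma(1/2)$ for some $t\in(0,1/2)$, and put $\delta=s_*(1-2t)$. Then $G_\delta(s)=G(s+\delta,s-\delta)$ is finite for every $s>s_*$. As $\partial_pG$ and $\partial_qG$ are negative, \eqref{pde} gives $G_\delta''\ge2G_\delta^2$. Multiplying by $G_\delta'<0$ and integrating from infinity gives $(G_\delta')^2\ge\frac43G_\delta^3$, whence $G_\delta(s)\le3(s-s_*)^{-2}$. But $(a-b)^2\le C\cosh(\delta(a-b))$ and $F$ is symmetric, so $W\le CG_\delta$. This contradicts \eqref{Wlower}. \qed

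\subsection{Comments}

The proof shows that the curve $t\mapsto\gamma(t)\,(1-t,t)$ is the boundary of the domain of convergence of the solution $G$ of \eqref{pde}, and that $\gamma(1/2)/2$ is the blow-up point of \eqref{ode}. The constant in Theorem \ref{thm:modulus} corresponds to the endpoints of this curve, and it is strictly larger than $\rho\,\gamma(1/2)^\beta$. It would be interesting to characterize $\gamma(0)$ by an ordinary differential equation as well.

The factor $\omega$ in Theorem \ref{thm:hausdorff} is the maximum, over sets of unit diameter, of the integral of the $1/\beta$-th power of the length of the vertical sections. This maximum is attained by the disk. Accordingly, the coverings in Section \ref{sec:haus} can be made of disks, and \eqref{formula} also holds for the spherical Hausdorff measure.

\end{document}
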